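\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hyp}{Hypothesis}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\ak}{\overline K}
\newcommand{\bX}{\overline X}
\newcommand{\dist}{\mathfrak d}
\newcommand{\cut}[1]{\|#1\|_{\square}}
\newcommand{\Mm}{\mathcal M}
\newcommand{\Ee}{\mathcal E}
\newcommand{\Gg}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\title{Sharp weak kernel comparison for integrated Volterra processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

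\begin{abstract}
Rough volatility and turbulent dissipation are modelled by integrals of a Gaussian Volterra process, whose kernel has to be approximated in simulations. Bossy, Mart\'inez and Maurer bounded the resulting weak error by $L^1$ norms of $K-\ak$ and $K^2-\ak^2$, for kernels of fractional type and smooth test functions. We determine the worst-case weak error up to constants, for arbitrary square-integrable kernels and every correlation. It is the $L^1$ distance between the variances plus the cut distances between the covariances. If the diffusion coefficient is non-degenerate, the same two-sided estimate holds in total variation. For the dissipation model we also remove the blow-up of the constant as the Hurst parameter tends to zero: we find the exact modulus of continuity of the weak error with respect to $\|K-\ak\|_{L^1}$, for every subcritical intermittency parameter.
\end{abstract}

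\tableofcontents

\section{Introduction}

Let $T>0$ and $\rho\in[-1,1]$. Let $W,\widehat W$ be independent Brownian motions, and put $B=\rho W+\hat\rho\,\widehat W$ with $\hat\rho=\sqrt{1-\rho^2}$. A kernel $K\in L^2([0,T])$ and two coefficients $b,\sigma$ define the integrated Volterra process
\begin{equation}\label{eq:model}
X_t=\int_0^t b(s,V_s)\,ds+\int_0^t\sigma(s,V_s)\,dB_s,\qquad V_t=\int_0^tK(t-s)\,dW_s .
\end{equation}
We write $(\bX,\overline V)$ for the process built from a second kernel $\ak$.

Two examples use the kernel $K(t)=t^{H-1/2}$. In the rough Bergomi model, $\sigma$ is exponential in $x$, $b=-\sigma^2/2$, and $X$ is a log-price. In turbulence, the energy dissipated in unit time is modelled by
\begin{equation}\label{eq:dissipation}
\Mm^K=\int_0^1\exp\Big(\nu V_t-\frac{\nu^2}2\EE[V_t^2]\Big)dt ,
\end{equation}
where $\nu>0$ measures intermittency. There the regime of interest is $H\to0$, in which $\Mm^K$ tends to a Gaussian multiplicative chaos \cite{FFGS}.

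\subsection*{Motivation and earlier work}
To simulate these models one truncates $K$, smooths it, or replaces it by a sum of exponentials. Strong error estimates involve $\|K-\ak\|_{L^2}$ \cite{AK24}, which decays very slowly for small $H$. For the affine rough Heston model, Bayer and Breneis \cite{BB} control the weak error by $\|K-\ak\|_{L^1}$. For \eqref{eq:model}, the best general comparison known to us is the main theorem of Bossy, Mart\'inez and Maurer \cite{BMM}:
\begin{equation}\label{eq:BMM}
|\EE\phi(X_T)-\EE\phi(\bX_T)|\le C_K\int_0^T\Big\{\|K-\ak\|_{L^1([0,t])}+\|K^2-\ak^2\|_{L^1([0,t])}\Big\}dt .
\end{equation}
It assumes that $\phi\in C^4$, that $b,\sigma$ are $C^3$ in space, that $K$ is non-increasing with $0\le K\le Ct^{H-1/2}$ and $|K'|\le Ct^{H-3/2}$, and that $0\le\ak\le CK$. The constant $C_K$ grows like $\exp(C\|K\|_{L^2}^2)$, hence like $e^{C/H}$ in the examples.

Time discretisation of related models is analysed in \cite{Gassiat,FSW,BJP,AK26}, and \cite{CHPP} selects approximating kernels by matching terms of a stochastic Taylor expansion. For multiplicative chaos, the stability of the law under a change of regularisation goes back to \cite{Kahane,RV,JS}. Work on the weak convergence of Ornstein--Uhlenbeck approximations of multifractal measures was presented in the talk \cite{Maurer}. We have not been able to compare its statements with ours, and they may overlap with part of the upper bound in Theorem~\ref{thm:chaos}.

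Estimate \eqref{eq:BMM} raises three questions. What is the true size of the error? Is smoothness of $\phi$ needed? What survives as $H\to0$?

\subsection*{Main results}
Let $R(t,s)=\EE[V_tV_s]$ and $v(t)=R(t,t)$, and identify $K$ with $K(t,s)=K(t-s)\one_{s<t}$. The cut norm of $F\in L^1([0,T]^2)$ is
\[
\cut F=\sup_{|f|,|g|\le1}|\langle f,Fg\rangle|,\qquad \langle f,Fg\rangle=\iint F(t,s)f(t)g(s)\,ds\,dt .
\]
Theorem~\ref{thm:weak} bounds the worst-case weak error above and below by multiples of
\begin{equation}\label{eq:dist}
\dist(K,\ak)=\|v-\overline v\|_{L^1([0,T])}+\cut{R-\overline R}+|\rho|\,\cut{K-\ak},
\end{equation}
for all $K,\ak\in L^2([0,T])$. This implies \eqref{eq:BMM} and can be much smaller. Theorem~\ref{thm:tv} gives the same result in total variation when $\sigma$ is non-degenerate, including at $|\rho|=1$.

Theorem~\ref{thm:chaos} treats \eqref{eq:dissipation} with constants that depend on $\nu$ only. For $\nu^2<1/2$ the weak error is at most $C_\nu\|K-\ak\|_{L^1}$. For $1/2\le\nu^2<2$ this is false, and we identify the modulus that replaces it, including its logarithmic factors.

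The lower bounds are worst-case statements, so a particular model may converge faster. Volterra equations with non-Gaussian $V$ are not treated here.

\subsection*{Method of proof}
\paragraph{Interpolation and Grothendieck's inequality.}
In place of the path-dependent PDE of \cite{BMM}, we use the classical Gaussian interpolation, applied to the covariance of the pair $(V,B)$. A third Brownian motion realises the interpolated pair as an adapted Volterra process. As in \cite{FSW,BJP,BMM}, stochastic integrals are then removed by integration by parts. Each resulting two-time expectation is an inner product, so Grothendieck's inequality bounds it by a cut norm (compare \cite{AN}). One cubic term is handled as in the counting lemma for graph limits \cite{Lovasz}.

\paragraph{Non-degeneracy.}
For total variation we need a lower bound on the Malliavin derivative that is uniform over an $L^2$ ball of kernels. It comes from a two-scale argument in the spirit of Norris' lemma \cite{Norris}.

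\paragraph{The chaos regime.}
We combine Kahane's interpolation \cite{Kahane} with a removal of thick points as in \cite{Berestycki}. The threshold $\nu^2=2/3$ that appears is known from the mean overlap of branching Brownian motion \cite{CP}; see also the fusion estimates of \cite{BW}. To obtain the matching lower bound beyond it, we use kernels with random signs, which imitate Derrida's random energy model.

\subsection*{Plan of the paper}
Section~\ref{sec:preamble} shows on polynomial examples that each term of \eqref{eq:dist} is necessary. Section~\ref{sec:main} states the theorems and Section~\ref{sec:tools} collects the tools. The theorems are proved in Sections~\ref{sec:weak}--\ref{sec:chaos}. Two routine lemmas are proved in the Appendix.

\subsection*{Notations}
We write $\Delta K=\ak-K$, $\Delta R=\overline R-R$, $\Delta v=\overline v-v$ and $M=\|K\|_{L^2}\vee\|\ak\|_{L^2}$. The Malliavin derivative is $D$. The norms of $L^p(\Omega)$ and $\mathbb D^{m,p}$ are $\|\cdot\|_p$ and $\|\cdot\|_{m,p}$. The relation $A\lesssim A'$ means $A\le Ce^{CM^2}A'$, where $C$ depends only on $T$, on the constant $L$ of Section~\ref{sec:main}, and on the exponents involved.

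\section{Preamble on polynomial coefficients}\label{sec:preamble}

\begin{lemma}\label{lem:poly}
Let $\mathcal S$ be the supremum of $|\EE\phi(\bX_T)-\EE\phi(X_T)|$ over $\phi(x)\in\{x,x^2\}$, $b(t,x)\in\{f(t)x,f(t)x^2\}$ and $\sigma(t,x)=g(t)$, where $f,g$ are continuous and bounded by $1$. Then $\dist(K,\ak)\le4\mathcal S$.
\end{lemma}

\begin{proof}
By dominated convergence we may use Borel $f,g$. For $\phi=x$ and $b=fx^2$ the error is $\int f\Delta v$, so $\|\Delta v\|_{L^1}\le\mathcal S$. For $b=fx$, both $X_T$ and $\bX_T$ are centred Gaussian, and
\begin{equation}\label{eq:variance}
\EE\bX_T^2-\EE X_T^2=\langle f,\Delta Rf\rangle+2\rho\langle f,\Delta Kg\rangle .
\end{equation}
Changing $f$ into $-f$ shows that each of the two terms is at most $\mathcal S$ in absolute value. Finally $\langle f,\Delta Rg\rangle=\langle f_+,\Delta Rf_+\rangle-\langle f_-,\Delta Rf_-\rangle$ with $f_\pm=(f\pm g)/2$, so $\cut{\Delta R}\le2\mathcal S$.
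\end{proof}

\section{Main results}\label{sec:main}

Fix $L\ge4$.

\begin{hyp}[Regularity]
We say that $(\mathbf H_m)$ holds if $b,\sigma$ are Borel, are $C^m$ in $x$, and $|\partial_x^jb|,|\partial_x^j\sigma|\le Le^{L|x|}$ for $0\le j\le m$. We say that $(\mathbf H_\phi)$ holds if $\phi\in C^4(\RR)$ and $|\phi^{(j)}(x)|\le L(1+|x|)^L$ for $0\le j\le4$.
\end{hyp}

\begin{hyp}[Non-degeneracy]
We say that $(\mathbf H_{\rm nd})$ holds if $\sigma(t,x)\ge L^{-1}e^{-L|x|}$.
\end{hyp}

\begin{theorem}[Sharp weak comparison]\label{thm:weak}
There is $C=C(L,T)$ such that, for all $K,\ak\in L^2([0,T])$ and $\rho\in[-1,1]$,
\[
\tfrac14\,\dist(K,\ak)\le\sup_{\phi,b,\sigma}|\EE\phi(X_T)-\EE\phi(\bX_T)|\le Ce^{CM^2}\dist(K,\ak).
\]
The supremum is over all data satisfying $(\mathbf H_\phi)$ and $(\mathbf H_2)$.
\end{theorem}

\begin{theorem}[Total variation]\label{thm:tv}
There is $C=C(L,T)$ such that, for all $K,\ak\in L^2([0,T])$ and $\rho\in[-1,1]$,
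\[
C^{-1}e^{-CM^2}\dist(K,\ak)\le\sup_{b,\sigma}d_{\rm TV}(X_T,\bX_T)\le Ce^{CM^2}\dist(K,\ak).
\]
The supremum is over all coefficients satisfying $(\mathbf H_6)$ and $(\mathbf H_{\rm nd})$.
\end{theorem}

\begin{remark}~
\begin{itemize}
\item[(i)] \textbf{Relation to \eqref{eq:BMM}.} As operators, $\Delta R=\Delta K\,\ak^*+K\Delta K^*$. Hence $\cut{\Delta R}\le2\sqrt TM\cut{\Delta K}$, and
\[
\dist(K,\ak)\le\int_0^T\Big\{(1+2\sqrt TM)\|K-\ak\|_{L^1([0,t])}+\Big|\int_0^t(K^2-\ak^2)\Big|\Big\}dt .
\]
So \eqref{eq:BMM} holds for all square-integrable kernels, and the absolute value in its second term can be moved outside the inner integral. An independent initial value $X_0$ with all moments, as allowed in \cite{BMM}, is absorbed by replacing $\phi$ with $\EE\phi(X_0+\cdot)$. By Plancherel's theorem one also has $\cut{\Delta K}\le T\sup_\xi|\int_0^Te^{i\xi t}\Delta K(t)\,dt|$.

\item[(ii)] \textbf{Rates.} Let $K=t^{H-1/2}$ with $0<H<1/2$, and let $\tau\to0$. The truncation $\ak=(t\vee\tau)^{H-1/2}$ has $\dist\asymp\tau^{2H}$. Now replace its value on $[0,\tau]$ by $\tau^{H-1/2}/\sqrt{2H}$. This matches the variances after time $\tau$, a device familiar from hybrid schemes (see \cite{Gassiat}). The right side of \eqref{eq:BMM} is still of order $\tau^{2H}$, whereas (i) gives $\dist=O(\tau^{H+1/2})$. By Theorem~\ref{thm:tv}, this rate holds in the rough Bergomi model for every bounded measurable payoff.
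\end{itemize}
\end{remark}

We turn to \eqref{eq:dissipation}. Here $T=1$, and each kernel is normalised by its own variance, so that $\EE\Mm^K=1$. Let
\[
\mathcal K=\{K\in L^2([0,1]):|K(t)|\le t^{-1/2}\},\qquad
\mathcal T=\{\phi\in C^2(\RR_+):|\phi''(x)|\le(1+x)^{-1}\}.
\]
The class $\mathcal K$ contains $t^{H-1/2}$ for every $H>0$, together with its truncated and smoothed versions. Set
\[
\omega_\nu(\eps)=\begin{cases}
\eps,&0<\nu^2<1/2,\\
\eps\log(1/\eps),&\nu^2=1/2,\\
\eps^{2(1-\nu^2)},&1/2<\nu^2\le2/3,\\
\eps^{(2-\nu^2)^2/(4\nu^2)}\,(\log(1/\eps))^{-1/2},&2/3<\nu^2<2.
\end{cases}
\]

\begin{theorem}[Comparison uniformly in $H$]\label{thm:chaos}
Let $0<\nu^2<2$. There is $C=C(\nu)$ such that, for every $\eps\in(0,1/2]$,
\[
C^{-1}\omega_\nu(\eps)\le\sup\Big\{|\EE\phi(\Mm^K)-\EE\phi(\Mm^{\ak})|:\ \phi\in\mathcal T,\ K,\ak\in\mathcal K,\ \|K-\ak\|_{L^1}\le\eps\Big\}\le C\omega_\nu(\eps).
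\]
\end{theorem}

\begin{remark}\label{rem:zero}
The range $\nu^2<2$ is the whole subcritical range of the chaos \cite{Kahane}. The theorem also reaches $H=0$. Suppose that $K_n\in\mathcal K$ converges in $L^1$ to $K$, for instance to $t^{-1/2}$. Taking for $\phi$ a multiple of $e^{-ax}$ shows that the Laplace transforms of $\Mm^{K_n}$ converge. Since the means equal $1$, the laws converge, and the limit depends only on $K$. For bounded $\phi\in\mathcal T$ the upper bound passes to this limit.
\end{remark}

\section{Preliminary tools: discretisation, interpolation and cut norms}\label{sec:tools}

\subsection{Discretisation}
We prove the upper bounds in finite dimension, with constants independent of the dimension. Divide $[0,T]$ into cells $I_1,\dots,I_n$ of length $h=T/n$. Let $K_{ij}$ be the average of $K(t,s)$ over $I_i\times I_j$ if $j<i$, and let $K_{ij}=0$ otherwise. It depends only on $i-j$, and Jensen's inequality gives
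\begin{equation}\label{eq:rows}
h\sum_jK_{ij}^2\le M^2,\qquad h\sum_iK_{ij}^2\le M^2 .
\end{equation}
Let $b_i(\cdot),\sigma_i(\cdot)$ be the time averages of the coefficients over $I_i$. They inherit $(\mathbf H_m)$ and $(\mathbf H_{\rm nd})$. Put $R_{ij}=h\sum_lK_{il}K_{jl}$ and $v_i=R_{ii}$, and do the same for $\ak$.

We identify vectors and matrices with step functions. Let $X^n,\bX^n$ be the terminal values in \eqref{eq:model} for these data, and let $\dist_n$ be the corresponding quantity \eqref{eq:dist}.

\begin{lemma}\label{lem:limit}
Under $(\mathbf H_1)$, as $n\to\infty$, we have $\dist_n\to\dist(K,\ak)$ term by term, and $X^n\to X_T$, $\bX^n\to\bX_T$ in every $L^p(\Omega)$. The discrete variances converge in $L^1([0,T])$.
\end{lemma}

\subsection{An adapted interpolation}
Let $\widetilde W$ be a third independent Brownian motion. Let $w_i,\hat w_i,\tilde w_i,\xi_i$ be the increments of $W,\widehat W,\widetilde W,B$ over $I_i$, and let $\Gg_i$ be generated by the increments over $I_1,\dots,I_i$. For $\theta\in[0,1]$, put $K^\theta=(1-\theta)K+\theta\ak$, which satisfies \eqref{eq:rows}, and
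\[
V_i=\sum_{j<i}\Big(K^\theta_{ij}w_j+\sqrt{\theta(1-\theta)}\,\Delta K_{ij}\tilde w_j\Big).
\]
Then $V_i$ is $\Gg_{i-1}$-measurable, and the covariance of $(V,\xi)$ is affine in $\theta$:
\begin{equation}\label{eq:affine}
\EE[V_iV_j]=(1-\theta)R_{ij}+\theta\overline R_{ij},\qquad\EE[V_i\xi_j]=\rho hK^\theta_{ij},\qquad\EE[\xi_i\xi_j]=h\delta_{ij}.
\end{equation}
From now on $b_i,\sigma_i$ and their derivatives are evaluated at $V_i$. Set $\kappa_{ij}=\rho K^\theta_{ij}$ and
\[
y_i^{(l)}=b_i^{(l)}h+\sigma_i^{(l)}\xi_i,\qquad X=\sum_iy_i,\qquad Z_i=\sigma_i+\sum_{k>i}\kappa_{ki}y_k' .
\]
Thus $X=X^n$ at $\theta=0$ and $X=\bX^n$ at $\theta=1$.

\begin{lemma}\label{lem:moments}
Assume $(\mathbf H_{l+m})$ and let $p\ge2$. For deterministic $(c_k)$,
\[
\|b_i^{(l)}\|_{m,p}+\|\sigma_i^{(l)}\|_{m,p}\lesssim1,\qquad\Big\|\sum_kc_ky_k^{(l)}\Big\|_{m,p}\lesssim\Big(h\sum_kc_k^2\Big)^{1/2}.
\]
In particular, $(\mathbf H_{m+1})$ gives $\|X\|_{m+1,p}+\|Z_i\|_{m,p}\lesssim1$ and $\|y_i'\|_{m,p}\lesssim\sqrt h$.
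\end{lemma}

We recall the Gaussian interpolation formula. If $G^\theta$ is a centred Gaussian vector with covariance $\Sigma+\theta\Delta\Sigma$, and $\Phi$ is $C^2$ with derivatives of at most exponential growth, then
\begin{equation}\label{eq:gauss}
\frac d{d\theta}\EE\Phi(G^\theta)=\frac12\sum_{\alpha,\alpha'}\Delta\Sigma_{\alpha\alpha'}\,\EE[\partial_\alpha\partial_{\alpha'}\Phi(G^\theta)] .
\end{equation}

Let $\nabla_i=\rho\,\partial_{w_i}+\hat\rho\,\partial_{\hat w_i}$. Then $\EE[\xi_iF]=h\EE[\nabla_iF]$, $\nabla_i\xi_k=\delta_{ik}$ and $\nabla_iV_k=\kappa_{ki}$. Consequently
\begin{equation}\label{eq:derivs}
\nabla_iX=Z_i,\qquad\nabla_jZ_i=\kappa_{ij}\sigma_i'+\sum_{k>i}\kappa_{ki}\kappa_{kj}y_k''\quad(j<i).
\end{equation}
If $U$ is $\Gg_{i-1}$-measurable with all moments, and $\psi,\psi'$ have polynomial growth, integration by parts gives
\begin{equation}\label{eq:ibp}
\EE\big[\psi(X)\,U\,y_i^{(l)}\big]=h\,\EE\big[U\big(\psi(X)b_i^{(l)}+\psi'(X)\sigma_i^{(l)}Z_i\big)\big].
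\end{equation}

\subsection{Two consequences of Grothendieck's inequality}
Grothendieck's inequality (see \cite{AN}) states that, for a real matrix $F$ and vectors $a_i,\tilde a_j$ in a real Hilbert space,
\begin{equation}\label{eq:groth}
\Big|h^2\sum_{i,j}F_{ij}\langle a_i,\tilde a_j\rangle\Big|\le2\cut F\max_i|a_i|\max_j|\tilde a_j| .
\end{equation}

\begin{lemma}\label{lem:bilinear}
Let $A_i,\tilde A_j$ be functions of the increments with values in a Euclidean space, and let $p\ge2$. Then, with $C_m$ depending only on $m$,
\[
\Big\|h^2\sum_{i,j}F_{ij}\langle A_i,\tilde A_j\rangle\Big\|_{m,p}\le C_m\cut F\max_i\|A_i\|_{m,2p}\max_j\|\tilde A_j\|_{m,2p}.
\]
\end{lemma}

\begin{proof}
By Leibniz' rule, $D^r\langle A_i,\tilde A_j\rangle$ is a sum of $2^r$ terms. Up to a permutation of the tensor factors that does not depend on $(i,j)$, each has the form $P_iQ_j^\top$, where $P_i=D^aA_i$ and $Q_j=D^{r-a}\tilde A_j$ are viewed as matrices. Let $|\cdot|$ be the Hilbert--Schmidt norm, and let $\Xi$ be a random matrix with $\|\Xi\|_{p/(p-1)}\le1$. With $0/0=0$,
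\[
\EE\langle\Xi,P_iQ_j^\top\rangle=\EE\big\langle|\Xi|^{-1/2}\Xi^\top P_i,\ |\Xi|^{1/2}Q_j\big\rangle .
\]
This is an inner product of two matrix-valued elements of $L^2(\Omega)$. By H\"older's inequality their norms are at most $\|P_i\|_{2p}$ and $\|Q_j\|_{2p}$. Apply \eqref{eq:groth} and take the supremum over $\Xi$.
\end{proof}

\begin{lemma}\label{lem:triangle}
The matrix $(\kappa_{ij}\Delta R_{ij})$ has cut norm at most $4M^2|\rho|\cut{\Delta K}$.
\end{lemma}

\begin{proof}
We have $\Delta R_{ij}=h\sum_l(\Delta K_{il}\ak_{jl}+K_{il}\Delta K_{jl})$. For $|f_i|,|g_j|\le1$, the sum $h^2\sum f_ig_j\kappa_{ij}\Delta R_{ij}$ therefore equals
\[
h^2\sum_{i,l}\Delta K_{il}\Big[h\sum_j(f_i\kappa_{ij})(g_j\ak_{jl})\Big]+h^2\sum_{j,l}\Delta K_{jl}\Big[h\sum_i(g_j\kappa_{ij})(f_iK_{il})\Big].
\]
By \eqref{eq:rows}, each bracket is an inner product of vectors of norms at most $|\rho|M$ and $M$. Apply \eqref{eq:groth}.
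\end{proof}

\section{Proof of Theorem \ref{thm:weak}}\label{sec:weak}

The lower bound is Lemma~\ref{lem:poly}. For the upper bound, fix $m\ge0$ and assume $(\mathbf H_{m+2})$. Write $\phi^{(k)}$ for $\phi^{(k)}(X)$. We say that an expression \emph{has size} $a$ if it equals $\sum_{k=1}^4\EE[\phi^{(k)}G_k]$, where the $G_k$ do not depend on $\phi$ and $\|G_k\|_{m,2}\lesssim a$.

\begin{proposition}\label{prop:size}
Uniformly in $n$ and $\theta$, the derivative $\frac d{d\theta}\EE\phi(X)$ has size $\dist_n$.
\end{proposition}

To prove this, regard $\phi(X)$ as a function of $(V,\xi)$. By \eqref{eq:affine} and \eqref{eq:gauss}, the derivative is $S_1+S_2+S_3$, where
\[
S_1=\frac12\sum_i\Delta v_i\,\EE\big[\phi'y_i''+\phi''(y_i')^2\big],\quad
S_2=\rho h\sum_{j<i}\Delta K_{ij}\,\EE[\phi''y_i'\sigma_j],\quad
S_3=\sum_{j<i}\Delta R_{ij}\,\EE[\phi''y_i'y_j'] .
\]
We use Lemma~\ref{lem:moments} and H\"older's inequality for the norms $\|\cdot\|_{m,p}$ without further mention.

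\subsubsection*{Estimate of $S_1$}
By \eqref{eq:ibp}, $\EE[\phi'y_i'']=h\EE[\phi'b_i''+\phi''\sigma_i''Z_i]$. Also $\|(y_i')^2\|_{m,2}\lesssim h$. Hence $S_1$ has size $h\sum_i|\Delta v_i|=\|\Delta v\|_{L^1}$.

\subsubsection*{Estimate of $S_2$}
Put $a_i=\sigma_i'Z_i$ and $F_i=\phi''b_i'+\phi'''a_i$. By \eqref{eq:ibp}, and since $\Delta K_{ij}=0$ for $j\ge i$,
\[
S_2=\rho h^2\sum_{i,j}\Delta K_{ij}\,\EE[\phi''b_i'\sigma_j+\phi'''a_i\sigma_j].
\]
By Lemma~\ref{lem:bilinear}, $S_2$ has size $|\rho|\cut{\Delta K}$.

\subsubsection*{Estimate of $S_3$}
Let $j<i$. We apply \eqref{eq:ibp} with $U=y_j'$, and then integrate by parts in $\xi_j$:
\[
\EE[\phi''y_i'y_j']=h\,\EE[F_iy_j']=h^2\,\EE[F_ib_j'+\sigma_j'\nabla_jF_i].
\]
By \eqref{eq:derivs},
\[
\nabla_jF_i=(\phi'''b_i'+\phi^{(4)}a_i)Z_j+\kappa_{ij}\big(\phi''b_i''+\phi'''(\sigma_i''Z_i+(\sigma_i')^2)\big)+\phi'''\sigma_i'\sum_{k>i}\kappa_{ki}\kappa_{kj}y_k'' .
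\]
In the last sum we use \eqref{eq:ibp} at the index $k$, with $U=\sigma_i'\sigma_j'$. This gives $\EE[\phi''y_i'y_j']=h^2(\Gamma^1_{ij}+\Gamma^2_{ij}+\kappa_{ij}\Gamma^3_{ij})$, where
\begin{align*}
\Gamma^1_{ij}&=\EE\big[\phi''b_i'b_j'+\phi'''(a_ib_j'+b_i'a_j)+\phi^{(4)}a_ia_j\big],\\
\Gamma^2_{ij}&=\EE\Big[\sigma_i'\sigma_j'\,h\sum_k\kappa_{ki}\kappa_{kj}\big(\phi'''b_k''+\phi^{(4)}\sigma_k''Z_k\big)\Big],\\
\Gamma^3_{ij}&=\EE\big[\big(\phi''b_i''+\phi'''(\sigma_i''Z_i+(\sigma_i')^2)\big)\sigma_j'\big].
\end{align*}
These formulas make sense for all $i,j$, and $\Gamma^1,\Gamma^2$ are symmetric. This lets us remove the constraint $j<i$, which a cut norm could not absorb. Let $\Delta R^\circ$ be $\Delta R$ with its diagonal set to zero. Then
\[
S_3=\frac{h^2}2\sum_{i,j}\Delta R^\circ_{ij}(\Gamma^1_{ij}+\Gamma^2_{ij})+h^2\sum_{i,j}\kappa_{ij}\Delta R_{ij}\Gamma^3_{ij},
\qquad\cut{\Delta R^\circ}\le\cut{\Delta R}+h\|\Delta v\|_{L^1}.
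\]
In $\Gamma^1$ and $\Gamma^3$, the coefficient of each derivative of $\phi$ is a sum of at most two products $A_i\tilde A_j$. In $\Gamma^2$ it is the inner product of the $\RR^n$-valued variables
\[
A_i=(\sqrt h\,\kappa_{ki}\sigma_i'c_k)_k,\qquad\tilde A_j=(\sqrt h\,\kappa_{kj}\sigma_j')_k,
\]
with $c_k=b_k''$ or $c_k=\sigma_k''Z_k$. In all cases $\|A_i\|_{m,4}+\|\tilde A_j\|_{m,4}\lesssim1$; for $\Gamma^2$ this uses Minkowski's inequality and \eqref{eq:rows}. By Lemmas~\ref{lem:bilinear} and~\ref{lem:triangle}, $S_3$ has size
\[
\cut{\Delta R}+|\rho|\cut{\Delta K}+h\|\Delta v\|_{L^1}.
\]
This proves Proposition~\ref{prop:size}.

\subsubsection*{Conclusion}
Take $m=0$. Under $(\mathbf H_\phi)$ we have $\|\phi^{(k)}(X)\|_2\lesssim1$. Integrating in $\theta$ gives $|\EE\phi(\bX^n)-\EE\phi(X^n)|\lesssim\dist_n$. Lemma~\ref{lem:limit} completes the proof.\qed

\section{Proof of Theorem \ref{thm:tv}}\label{sec:tv}

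\subsection{Uniform non-degeneracy}

\begin{proposition}\label{prop:nd}
Under $(\mathbf H_2)$ and $(\mathbf H_{\rm nd})$, we have $\||DX|^{-1}\|_p\lesssim1$ for every $p$, uniformly in $n,\theta$ and $\rho$.
\end{proposition}

\begin{proof}
Let $0<\eps\le1\wedge(T/4)$ and $E=\{|DX|\le\eps^2\}$. We show that $\PP(E)\lesssim\eps^p$ for every $p$. Write $A\prec\eps^a$ if $\PP(E\cap\{|A|>\eps^{a-\delta}\})\lesssim\eps^p$ for all $\delta,p>0$. This holds, for example, if $\|A\|_p\lesssim\eps^a$ for every $p$.

By $(\mathbf H_{\rm nd})$ and Jensen's inequality, the average of the $\sigma_i$ over any deterministic set of indices has all negative moments $\lesssim1$. It therefore suffices to find one such average that is $\prec\eps^{1/8}$.

The vectors $D\xi_i/\sqrt h$ are orthonormal and $\langle DX,D\xi_i\rangle=hZ_i$. Hence $|DX|^2\ge h\sum_iZ_i^2$. If $h\ge\eps^2$, then $\sigma_n=Z_n\le\eps$ on $E$, and we are done. Suppose that $h<\eps^2$. Let $l=\lceil\eps^2/h\rceil$. Let $J$ consist of the last $l$ indices, and $J'$ of the last $\lceil\eps/h\rceil$ indices.

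Let each $f_i$ be $\Gg_{i-1}$-measurable, and put $(\kappa f)_k=h\sum_{i<k}\kappa_{ki}f_i$. Then
\begin{equation}\label{eq:test}
h\sum_if_i\sigma_i=h\sum_if_iZ_i-\sum_k(\kappa f)_ky_k',\qquad
\Big|h\sum_if_iZ_i\Big|\le\eps^2\Big(h\sum_if_i^2\Big)^{1/2}\ \text{ on }E .
\end{equation}
If $f$ is supported in $I\in\{J,J'\}$, so is $\kappa f$. Burkholder's inequality then gives
\begin{equation}\label{eq:window}
\Big\|\sum_k(\kappa f)_ky_k'\Big\|_p\lesssim\sqrt{h|I|}\,\max_k\|(\kappa f)_k\|_{2p}.
\end{equation}
For $i\in J'$ let $U_i=V_i-\EE[V_i\,|\,\Gg_{i-l-1}]$. Its variance $\gamma^2$ does not depend on $i$, and $h\sum_{j\ge i-l}\kappa_{ij}^2\le\gamma^2$.

\emph{Case 1: $\gamma\le\eps^{1/8}$.} Take $f=\one_J$. Then $|(\kappa f)_k|\le\sqrt{lh}\,\gamma$. By \eqref{eq:test} and \eqref{eq:window}, $h\sum_J\sigma_i\prec\eps^{2+1/8}$. So the average over $J$ is $\prec\eps^{1/8}$.

\emph{Case 2: $\gamma>\eps^{1/8}$.} We first show that $\sigma'$ is small on $J'$. For $i\in J'$ put
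\[
f_i=U_i\sigma_i'-\gamma^2\sigma_i'',\qquad\zeta_i=f_i\sigma_i-\gamma^2(\sigma_i')^2,
\]
and put $f_i=\zeta_i=0$ elsewhere. Gaussian integration by parts in $U_i$ shows that $f_i$ and $\zeta_i$ are centred given $\Gg_{i-l-1}$. They are thus martingale differences along each residue class modulo $l$. Burkholder's inequality in each class, followed by Cauchy--Schwarz, yields
\[
\Big\|h\sum_ic_if_i\Big\|_p+\Big\|h\sum_ic_i\zeta_i\Big\|_p\lesssim\sqrt{lh}\,\Big(h\sum_ic_i^2\Big)^{1/2}
\]
for deterministic $(c_i)$. Hence $\|(\kappa f)_k\|_p\lesssim\eps$ and $\|h\sum_i\zeta_i\|_p\lesssim\eps^{3/2}$. By \eqref{eq:test} and \eqref{eq:window}, $\gamma^2h\sum_{J'}(\sigma_i')^2\prec\eps^{3/2}$, and so
\[
h\sum_{i\in J'}(\sigma_i')^2\prec\eps^{5/4}.
\]
Now use \eqref{eq:test} with $f=\one_{J'}$, for which $|(\kappa f)_k|\le M\sqrt{2\eps}$. The drift part of $\sum_k(\kappa f)_ky_k'$ is $\prec\eps^{3/2}$. Its martingale part $N=\sum_k(\kappa f)_k\sigma_k'\xi_k$ has bracket $\langle N\rangle\prec\eps^{9/4}$. Since $\PP(|N|>x,\ \langle N\rangle\le y)\le2e^{-x^2/(2y)}$, we get $N\prec\eps^{9/8}$. Therefore $h\sum_{J'}\sigma_i\prec\eps^{9/8}$, and the average over $J'$ is $\prec\eps^{1/8}$.
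\end{proof}

\subsection{Upper bound}
We use the Malliavin integration by parts formula in the following form. If $X\in\mathbb D^{5,p}$ and $|DX|^{-1}\in L^p$ for all $p$, then for $k\le4$ and $\phi\in C_c^\infty(\RR)$,
\[
|\EE[\phi^{(k)}(X)G]|\le C_X\|\phi\|_\infty\|G\|_{4,2}.
\]
Here $C_X$ is bounded by a universal polynomial in finitely many of the norms $\|X\|_{5,p}$ and $\||DX|^{-1}\|_p$. This follows by iterating $G\mapsto\delta(G\,DX/|DX|^2)$, where $\delta$ is the divergence; see \cite[Propositions 1.5.7 and 2.1.4]{Nualart}.

Lemma~\ref{lem:moments} and Proposition~\ref{prop:nd} give $C_X\lesssim1$. Proposition~\ref{prop:size} with $m=4$ then gives $|\EE\phi(\bX^n)-\EE\phi(X^n)|\lesssim\|\phi\|_\infty\dist_n$. Let $n\to\infty$ and take the supremum over $\phi$.

\subsection{Lower bound}
Let $\mathcal S$ be the supremum in the theorem. Take $b=f(t)x$ and $\sigma=g(t)$, with $|f|\le1$ and $1\le g\le3$. Then $\EE\cos X_T=\exp(-\EE X_T^2/2)$ and $\EE X_T^2\le C(1+M^2)$. So \eqref{eq:variance} is $\lesssim\mathcal S$ in absolute value. Every function bounded by $1$ is a difference of two such $g$. The argument of Lemma~\ref{lem:poly} thus gives $\cut{\Delta R}+|\rho|\cut{\Delta K}\lesssim\mathcal S$.

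Next take $b=f(t)x^2$ with $f=\operatorname{sign}\Delta v$, $\sigma=1$ and $\phi=\arctan$. In Section~\ref{sec:weak} we then have $S_1=\EE[\phi'(X)]\,h\sum_if_i\Delta v_i+O(h)$. Moreover $\EE\phi'(X)\ge(1+\EE X^2)^{-1}$ and $h\sum_if_i\Delta v_i\to\|\Delta v\|_{L^1}$. Integrate in $\theta$, use the estimates of $S_2$ and $S_3$, and let $n\to\infty$. This gives
\[
\|\Delta v\|_{L^1}\lesssim\mathcal S+\cut{\Delta R}+|\rho|\cut{\Delta K}\lesssim\mathcal S ,
\]
which completes the proof.\qed

\section{Proof of Theorem \ref{thm:chaos}}\label{sec:chaos}

In this section $c$, $C$ and $O(1)$ depend only on $\nu$, the letter $h$ denotes a time lag, and $\tau=\eps^2$. Let $V$ be the continuous-time interpolation, driven by $(W,\widetilde W)$ with the vector kernel $k=(K^\theta,\sqrt{\theta(1-\theta)}\Delta K)$. Then $|k(t)|\le t^{-1/2}$, and $V$ has covariance $R^\theta=(1-\theta)R+\theta\overline R$. Put
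\[
\Ee_t=\exp\Big(\nu V_t-\frac{\nu^2}2R^\theta(t,t)\Big),\qquad\Mm=\int_0^1\Ee_t\,dt,\qquad\Pi(s,t)=\EE\Big[\frac{\Ee_s\Ee_t}{1+\Mm}\Big].
\]
Kahane's formula reads
\begin{equation}\label{eq:kahane}
\EE\phi(\Mm^{\ak})-\EE\phi(\Mm^K)=\nu^2\int_0^1d\theta\iint_{s<t}\Delta R(t,s)\,\EE[\phi''(\Mm)\Ee_s\Ee_t]\,ds\,dt .
\end{equation}
For Riemann sums it is \eqref{eq:gauss}, because the $\theta$-derivative of the normalisation cancels the term in $\phi'$. It passes to the limit because $\phi''$ is bounded and $t\mapsto\Ee_t$ is continuous in $L^2(\Omega)$.

Define
\[
q=2\wedge\Big(\frac12+\frac1{\nu^2}\Big)\in(1,2],\qquad\beta=(q-1)\Big(1-\frac{q\nu^2}2\Big),\qquad
\lambda(r)=\begin{cases}r^\beta,&q=2,\\ r^\beta(\log(e/r))^{-1/2},&q<2.\end{cases}
\]
Thus $\beta=1-\nu^2$ if $\nu^2\le2/3$, and $\beta=(2-\nu^2)^2/(8\nu^2)$ otherwise. We always have $\lambda(\tau)\le C\omega_\nu(\eps)$, and the two are comparable when $\nu^2>1/2$.

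\subsection{Upper bound}
Define a measure on lags by $\mu(S)=\iint\one_{t-s\in S}\,\Pi(s,t)\,ds\,dt$.

\begin{lemma}\label{lem:mu}
For $0<r\le1$ and Borel $S\subset(r/2,r]$, we have $\mu(S)\le C\lambda(r)(|S|/r)^{q-1}$.
\end{lemma}

\begin{proof}
Assume $|S|>0$. Fix an integer $j\ge0$, and consider the pairs with $s\in[jr,(j+1)r)$ and $t-s\in S$. Both times lie in $J_j=[jr,(j+2)r]\cap[0,1]$. Let $\Gg$ be generated by the noise up to time $(j-1)_+r$, and let $\widetilde\Ee_u=\EE[\Ee_u|\Gg]$ for $u\in J_j$. This variable is lognormal with mean $1$, and its logarithm has variance $\nu^2w$ for some $w\le\log(1/r)$. The conditional covariance of $V_s$ and $V_t$ is at most $(r/2)^{-1/2}\int_0^{2r}x^{-1/2}dx=4$. Hence $\EE[\Ee_s\Ee_t|\Gg]\le C\widetilde\Ee_s\widetilde\Ee_t$.

Call $u$ thick if $\widetilde\Ee_u>1/|S|$. If one time of the pair is thick, we integrate over the other and use $\Mm/(1+\Mm)\le1$. If neither is thick, we drop the denominator, condition on $\Gg$, and use $2\widetilde\Ee_s\widetilde\Ee_t\le\widetilde\Ee_s^2+\widetilde\Ee_t^2$. These pairs therefore contribute at most
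\[
C\int_{J_j}\EE\big[\widetilde\Ee_u\wedge|S|\widetilde\Ee_u^2\big]du
\]
to $\mu(S)$. Let $\psi(y)=e^{(1-q)y}\wedge e^{(2-q)y}\le1$. Tilting the probability by $\widetilde\Ee_u^{\,q}$ gives
\[
\EE\big[\widetilde\Ee_u\wedge|S|\widetilde\Ee_u^2\big]=|S|^{q-1}\EE\big[\widetilde\Ee_u^{\,q}\,\psi(\log(|S|\widetilde\Ee_u))\big]=|S|^{q-1}e^{\nu^2q(q-1)w/2}\,\EE\psi(G),
\]
where $G$ is Gaussian with variance $\nu^2w$. If $q<2$, then $\psi$ is integrable and $\EE\psi(G)\le C(1+w)^{-1/2}$. In both cases the resulting bound is increasing in $w$ up to a constant factor. Take $w=\log(1/r)$ and use $\sum_j|J_j|\le2$.
\end{proof}

Let $\|\Delta K\|_{L^1}\le\eps$, and extend $\Delta K$ by zero. Then $|\Delta R(s+h,s)|\le g(h)$, where
\[
g(h)=\int_0^1\Big(\frac{|\Delta K(x)|}{\sqrt{x+h}}+\frac{|\Delta K(x+h)|}{\sqrt x}\Big)dx .
\]
Fubini's theorem gives $\int_0^rg\le4\sqrt{\tau r}$. Splitting the integral at $x=\tau$, and using $|\Delta K(x)|\le2x^{-1/2}$ on the first part, gives $g(h)\le C(1+\log_+(\tau/h))$.

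Let $r$ be dyadic. If $r\le\tau$, we use the pointwise bound on $g$. If $r>\tau$, then $g\le C$ on $(r/2,r]$. We apply Lemma~\ref{lem:mu} to the sets $\{g>y\}\cap(r/2,r]$ and integrate in $y$, using Jensen's inequality for the power $q-1\le1$. The result is
\begin{equation}\label{eq:dyadic}
\int_{(r/2,r]}g\,d\mu\le C\lambda(r)\times\begin{cases}1+\log(\tau/r),&r\le\tau,\\(\tau/r)^{(q-1)/2},&r>\tau.\end{cases}
\end{equation}
The sum over $r\le\tau$ is at most $C\lambda(\tau)$. For $r>\tau$ the exponent of $r$ is
\[
\beta-\frac{q-1}2=\frac{(q-1)(1-q\nu^2)}2 .
\]
It is positive for $\nu^2<1/2$, zero for $\nu^2=1/2$, and negative for $\nu^2>1/2$. The sum over $r>\tau$ is accordingly at most $C\eps$, $C\eps\log(1/\eps)$ or $C\lambda(\tau)$. With \eqref{eq:kahane}, this proves the upper bound.

\subsection{Lower bound for $\nu^2<2/3$}
The supremum is non-decreasing in $\eps$, so we may assume that $\eps$ is small. Take $\phi(x)=(1+x)\log(1+x)$. By \eqref{eq:kahane}, it suffices to bound $\iint_{s<t}(R-\overline R)\,\Pi$ from below, uniformly in $\theta$.

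Let $K_\tau(t)=(t\vee\tau)^{-1/2}$, and take $K=K_\tau$ and $\ak=K_{4\tau}$. Then $\|\Delta K\|_{L^1}=\eps$ and $0\le R-\overline R\le2$. Keeping only the part $x\le\tau$ of the covariance integrals gives
\begin{equation}\label{eq:gap}
(R-\overline R)(s+h,s)\ge c\sqrt{\tau/h}\qquad(s,h\ge\tau).
\end{equation}
Splitting the covariance integral at $x=|u-s|\vee\tau$ gives
\begin{equation}\label{eq:log}
R^\theta(u,s)=-\log(|u-s|\vee\tau)+O(1)\qquad(u\in[0,1],\ s\in[1/4,1]).
\end{equation}

For each $0<a<1+\nu^2/2$, we claim that the variables
\[
Y_s(a)=\int_0^1(|u-s|\vee\tau)^{-a}\,\Ee_u\,du
\]
are tight, uniformly in $\tau$, $\theta$ and $s\in[1/2,1]$. This is the Seiberg bound (compare \cite{DKRV}), and we include a proof. For dyadic $r\in[\tau,1/4]$, let $J_r=[s-r,s+r]\cap[0,1]$ and let $G$ be the average of $V$ over $J_r$. By \eqref{eq:log}, both $\EE G^2$ and $\EE[GV_u]$, for $u\in J_r$, equal $\log(1/r)+O(1)$. Hence, for $0<\delta\le1$,
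\[
\EE\Big[e^{-\nu G}\int_{J_r}\Ee_u\,du\Big]\le Cr^{1+\nu^2/2},\qquad\PP\big(G>\delta\log(1/r)\big)\le Cr^{\delta^2/2}.
\]
So $\int_{J_r}\Ee_u\,du\le r^{1+\nu^2/2-(1+\nu)\delta}$ outside an event of probability $Cr^{\delta^2/2}$. Choose $\delta$ so that this exponent exceeds $a$, and sum over dyadic $r\le r_0$. Outside an event of probability $C_ar_0^{\delta^2/2}$ we get $Y_s(a)\le C_a(1+r_0^{-a}\Mm)$. Since $\EE\Mm=1$, the claim follows.

For $\nu^2<2/3$ we may take $a=2\nu^2$. Let $s,t\in[1/2,1]$ with $h=t-s\ge\tau$. The Cameron--Martin theorem and \eqref{eq:log} give
\[
\Pi(s,t)\ge c\,h^{-\nu^2}\,\EE\Big[\frac1{1+Y_s(2\nu^2)+Y_t(2\nu^2)}\Big]\ge c\,h^{-\nu^2}.
\]
By \eqref{eq:gap}, the error is at least $c\int_\tau^{1/4}\sqrt{\tau/h}\,h^{-\nu^2}dh\ge c\,\omega_\nu(\eps)$.

\subsection{Lower bound for $2/3\le\nu^2<2$}
We keep the same $\phi$. Put $N=\log(1/\tau)$ and $\ell=N\tau$. Let $\varsigma(t)=\varsigma_j$ on the block $[j\ell,(j+1)\ell)$, where $\varsigma_0=1$ and $\varsigma_1,\varsigma_2,\dots$ are independent uniform signs. Take
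\[
K=\varsigma K_\tau,\qquad\ak=\varsigma K_{4\tau}.
\]
For every choice of signs these kernels lie in $\mathcal K$, with $\|\Delta K\|_{L^1}=\eps$ and $|\Delta R|\le2$. We show that the error, averaged over the signs, is at least $c\lambda(\tau)$. This average is written $\mathbf E$.

For lags $h\le\ell/2$ the signs do not affect $R-\overline R$. So this difference is non-negative, and it is at least $c$ when $h\in[\tau,2\tau]$ and $s\ge\tau$. Since $\ell/\tau\to\infty$, estimate \eqref{eq:dyadic} shows that the lags $h>\ell/2$ contribute $o(\lambda(\tau))$, uniformly in the signs. It therefore suffices to prove
\begin{equation}\label{eq:goal}
\mathbf E\,\Pi(s,t)\ge c\lambda(\tau)/\tau\qquad\text{for }s\in[1/2,3/4],\ t-s\in[\tau,2\tau].
\end{equation}

\subsubsection*{The covariance}
Let $u\in[0,1]$ and $h=|u-s|$. Write
\[
R(u,s)=\int_0^{u\wedge s}K(x)K(x+h)\,dx=R_0(u)+\chi(u),
\]
where $R_0$ collects the $x$ for which $x$ and $x+h$ lie in the same block. Then $\chi(u)=\sum_m\sum_{j\ge0}a_{jm}\varsigma_j\varsigma_{j+m}$. Here $m\ge1$ takes at most two values, and the deterministic coefficients satisfy $|a_{jm}|\le2/(j+1)$. For fixed $m$, the products $\varsigma_j\varsigma_{j+m}$ are independent uniform signs. Hence $\mathbf Ee^{2|\chi(u)|}\le C$.

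If $h\ge\ell$, then $R_0(u)=0$. If $h<\ell$, the final piece of length $h$ of each block is missing from $R_0$, so
\begin{equation}\label{eq:decor}
R_0(u)\le R(s,s)-\sum_{1\le j\le s/\ell}\frac h{j\ell}\le R(s,s)-\frac h{2\tau}.
\end{equation}
For $u=t$ we have $h\le2\tau$, and the missing pieces contribute at most $\sum_{j\le1/\ell}2h/(j\ell)=O(1)$ in absolute value. Comparing with \eqref{eq:log}, we see that $R^\theta(t,s)$, $R^\theta(t,t)$ and $w:=R^\theta(s,s)$ all equal $N+O(1)$. Note that $w$ does not depend on the signs.

\subsubsection*{Conditioning on $V_s$}
Let $A=\{1\le\Ee_s\le e^w\}$. On $A$ we have $0\le\nu V_s\le(1+\nu^2/2)w$. With $z=R^\theta(u,s)$,
\[
\log\EE[\Ee_u|V_s]=\frac{\nu zV_s}w-\frac{\nu^2z^2}{2w}.
\]
On $A$ this is non-positive if $z\le0$. If $z>0$, it is at most $(1+\nu^2/2)z-\nu^2z^2/(2w)$. This concave function lies below its tangents at $0$ and at $w$, and so below
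\[
\min\big\{2z,\ w-(1-\nu^2/2)(w-z)\big\}.
\]
We use the first bound when $|u-s|\ge\ell$. Otherwise we use the second, together with \eqref{eq:decor}. On $A$ this gives
\[
\EE[\Mm|V_s]\le\Xi:=C\int_0^1e^{2|\chi(u)|}\big(1+\tau^{-1}e^{-c|u-s|/\tau}\big)du,\qquad\mathbf E\,\Xi\le C .
\]
Also $\EE[\log\Ee_t|V_s]=\log\Ee_s+O(1)$ on $A$. Two applications of Jensen's inequality give, on $A$,
\[
\EE\Big[\frac{\Ee_t}{1+\Mm}\,\Big|\,V_s\Big]\ge\frac{\exp\EE[\log\Ee_t|V_s]}{1+\EE[\Mm|V_s]}\ge\frac{c\,\Ee_s}{1+\Xi}.
\]
Averaging over the signs, and using Jensen's inequality once more,
\[
\mathbf E\,\Pi(s,t)\ge c\,\EE[\Ee_s^2\one_A]=c\,e^{\nu^2w}\,\PP(0\le G\le w),\qquad G\sim\mathcal N\big(\tfrac32\nu^2w,\ \nu^2w\big).
\]
If $\nu^2=2/3$, the probability is at least $c$. If $\nu^2>2/3$, the interval $[w-1,w]$ shows that it is at least $cw^{-1/2}\exp(-(3\nu^2-2)^2w/(8\nu^2))$. Since $\nu^2-(3\nu^2-2)^2/(8\nu^2)=1-\beta$, we obtain \eqref{eq:goal} in both cases. This proves Theorem~\ref{thm:chaos}.\qed

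\begin{remark}
Lemma~\ref{lem:mu} also gives a rate for the limit theorem of \cite{FFGS}. Take $K=t^{H-1/2}$ and $\ak=t^{H'-1/2}$ with $0<H'<H$. Then $|\Delta K(x)|\le Hx^{-1/2}\log(1/x)$, so $g(h)\le CH\log^2(e/h)$ and $\int g\,d\mu\le CH$. Let $H'\to0$ as in Remark~\ref{rem:zero}. For every $\nu^2<2$ and bounded $\phi\in\mathcal T$, the weak error between $\Mm^K$ and the limiting chaos is at most $C_\nu H$.
\end{remark}

\appendix
\section{Appendix}

\subsection{Proof of Lemma \ref{lem:moments}}
The vector $DV_i$ is deterministic, and $|DV_i|^2=\EE V_i^2\le M^2$. Hence $\EE e^{a|V_i|}\le2e^{a^2M^2/2}$. Since $D^r\sigma_i^{(l)}=\sigma_i^{(l+r)}(DV_i)^{\otimes r}$, and likewise for $b$, the first bound follows.

In the second bound, the drift part is controlled by $h\sum_k|c_k|\le\sqrt T(h\sum_kc_k^2)^{1/2}$. For $r\le m$,
\[
D^r\sum_kc_k\sigma_k^{(l)}\xi_k=\sum_kc_k\sigma_k^{(l+r)}(DV_k)^{\otimes r}\xi_k+r\operatorname{Sym}\sum_kc_k\sigma_k^{(l+r-1)}(DV_k)^{\otimes(r-1)}\otimes D\xi_k .
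\]
The first sum is a Hilbert-valued martingale, to which Burkholder's inequality applies. The terms of the second sum are orthogonal, and $|D\xi_k|^2=h$. In both cases Minkowski's inequality in $L^{p/2}$ gives the claim.\qed

\subsection{Proof of Lemma \ref{lem:limit}}
Block averages converge in $L^2([0,T]^2)$, and the diagonal blocks have vanishing total area. So the step kernels $K^n$ converge to $K$ in $L^2([0,T]^2)$. By Cauchy--Schwarz, the variances converge in $L^1([0,T])$ and the covariances in $L^2([0,T]^2)$. Since the cut norm is at most the $L^1$ norm, each term of $\dist_n$ converges.

Let $V^n$ and $b^n$ be the step versions of $V$ and $b$. By $(\mathbf H_1)$ and Gaussian moment bounds,
\[
\int_0^T\EE|b^n(t,V^n_t)-b^n(t,V_t)|^2dt\lesssim\|K^n-K\|^2_{L^2([0,T]^2)}\to0 .
\]
Lebesgue's differentiation theorem at rational $x$, and local equicontinuity in $x$, show that $b^n(t,\cdot)\to b(t,\cdot)$ pointwise for almost every $t$. Dominated convergence then gives $\int_0^T\EE|b^n(t,V_t)-b(t,V_t)|^2dt\to0$. The same holds for $\sigma$, so $X^n\to X_T$ in $L^2(\Omega)$. By Lemma~\ref{lem:moments} the sequence is bounded in every $L^p(\Omega)$, so it converges in every $L^p(\Omega)$. The same argument applies to $\ak$.\qed

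\end{document}
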